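\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\overline{\mathfrak{e}}}
\newcommand{\Map}{\mathfrak{M}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\hBall}{\overline{\mathrm{Ball}}}
\newcommand{\dgr}{d_{\mathrm{gr}}}

\title{A short proof that Markovian explorations\\ of random planar maps are roundish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Marzouk proved that the region revealed by $n$ peeling steps in an infinite discrete stable Boltzmann map lies between the hulls of two balls of comparable radii, for every peeling algorithm. We give a shorter proof, which needs neither volume estimates nor scaling limits of labelled trees. In a finite pointed map, every exploration ends at the marked vertex, so it has to move away from the boundary. An explicit change of measure carries this remark to the infinite map, where it yields both inclusions.
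\end{abstract}

\section{Introduction}

\paragraph{Peeling explorations.}
A peeling process uncovers a random planar map one edge at a time, and an algorithm decides where to look next. The method comes from Watabiki~\cite{Wat} and Angel~\cite{Ang}, and we use the version of Budd~\cite{Bud}. The algorithm has no influence on the law of the perimeter of the explored region. Curien \& Marzouk~\cite{CM} showed that, up to constants, it has no influence on the shape of this region either, and they drew consequences for dual distances and for random walks. The purpose of this note is to give a simpler proof of their theorem.

\paragraph{Infinite discrete stable maps.}
Our maps are planar, rooted and bipartite. Given non-negative numbers $\q=(q_k)_{k\ge1}$, the weight of a map is the product of $q_{\deg(f)/2}$ over its faces $f$. We assume throughout that $\q$ is \emph{critical of type} $a\in(\frac32,\frac52]$. That is, for some $Z>1$, the formula
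\[
\mu(0)=Z^{-1},\qquad \mu(k)=Z^{k-1}\binom{2k-1}{k}q_k\quad(k\ge1)
\]
defines a probability measure with mean one, which has finite variance if $a=\frac52$, and for which $k^{a-1/2}\mu([k,\infty))$ has a positive finite limit if $a<\frac52$.\footnote{The 2019 arXiv version of~\cite{CM} prints $a-1$ for this exponent. This is a misprint, since $\mu$ would have infinite mean for $a\le2$. The rest of that paper, like~\cite{CR}, uses the convention above.}
Maps sampled according to their weight and conditioned to be large converge locally to a one-ended infinite map of the plane $\Map_\infty$, see~\cite{BS,Ste}.

Let $\rho$ be the root vertex and $\dgr$ the graph distance. We write $\Ball(\Map_\infty,r)$ for the union of the closed faces which have a vertex at distance less than $r$ from $\rho$. Adding the bounded components of its complement gives the hull $\hBall(\Map_\infty,r)$. Finally, $\e_n^{\A}$ is the region revealed by $n$ steps of the filled-in peeling process with algorithm $\A$, which is defined in Section~\ref{sec:peeling}. Set
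\[
\beta=\frac1{2(a-1)}.
\]

\begin{thm}[Curien \& Marzouk~\cite{CM}]\label{thm:main}
Let $\q$ be critical of type $a\in(\frac32,\frac52]$ and let $\varepsilon>0$. There are constants $0<c_\varepsilon<C_\varepsilon<\infty$ and $n_\varepsilon$ such that, for every algorithm $\A$ and every $n\ge n_\varepsilon$,
\[
\P\Big(\hBall(\Map_\infty,c_\varepsilon n^{\beta})\subset\e_n^{\A}\subset\hBall(\Map_\infty,C_\varepsilon n^{\beta})\Big)\ge1-\varepsilon.
\]
\end{thm}

\paragraph{Earlier work.}
Curien \& Le Gall~\cite{CLG} proved that every peeling process eventually reveals the whole uniform infinite triangulation, and the time needed to swallow the root is studied in~\cite{CM18}. The only proof of Theorem~\ref{thm:main} that we know of is that of~\cite{CM}. There the outer inclusion is obtained, following Benjamini \& Curien~\cite{BC}, by comparing volumes and bounding the diameter of the boundary of the unexplored map. The inner inclusion is obtained by showing, with the help of Jeulin's lemma, that an exploration which stays near the root piles up too much volume there. These arguments require the volume growth of the peeling process, of balls and hulls in $\Map_\infty$, and of balls in maps with a boundary. The geometric estimates rest on the scaling limit of Le Gall \& Miermont~\cite{LGM} for labelled trees, and on its extension to infinite trees.

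\paragraph{The pointed map.}
Consider instead a \emph{finite} map with perimeter $2p$ and a marked vertex, and explore it towards that vertex. With positive probability the marked vertex is at distance at least $\sqrt p$ from the boundary. When the half-perimeter of the unexplored region first falls below $\delta p$, this region is within distance about $\sqrt{\delta p}$ of the marked vertex at all its typical boundary points, and in particular at the one closest to the initial boundary. So the exploration has left the initial boundary far behind, whatever the algorithm. At that time, the law of the exploration of the infinite map has a density of order $\delta$ with respect to the pointed one. Hence the same thing happens in the infinite map with positive probability, and with high probability after a few attempts. This gives the inner inclusion. The outer one follows from the same statement, applied to an algorithm which switches to a metric exploration at time $n$.

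No result of~\cite{CM} is used, although we share with~\cite{CM,CM18} the idea that each scale offers a new chance of success. We take from the literature the law of the peeling process, which is due to Budd and contains the change of measure, the order of magnitude of its perimeter, and the bijection between finite maps and mobiles. The two distance estimates that we need are proved from this bijection in Section~\ref{sec:trees}.

\medskip
We write $x\asymp y$ when $x/y$ lies between two positive constants depending only on $\q$.

\section{Peeling process and distance estimates}

We first recall how infinite and pointed maps are peeled, and state the distance estimates. The theorem is then deduced from them.

\subsection{Peeling infinite and pointed maps}\label{sec:peeling}

In a map with a boundary the root face is called external, and it carries no weight. For $p\ge1$, let $\P_\infty^{(p)}$ be the law of the infinite Boltzmann map with a boundary of length $2p$. Let $\P^{(p)}_\bullet$ be the law of a finite map with a boundary of length $2p$ and a marked vertex $\bullet$, the pair being chosen proportionally to the weight of the map. Boundaries need not be simple, and both laws are invariant under re-rooting along the boundary. After doubling its root edge, $\Map_\infty$ has law $\P=\P^{(1)}_\infty$.

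Let $U_0$ be a map of either kind. A filled-in peeling process is a sequence $U_0\supset U_1\supset\cdots$ of \emph{unexplored} maps with a boundary. To obtain $U_{n+1}$, the algorithm picks one of the sides of the external face of $U_n$, and the corresponding edge is deleted, or \emph{peeled}. If this disconnects $U_n$, we keep the component which is infinite or contains $\bullet$. We write $2P_n$ for the length of the boundary $\partial U_n$. In the pointed case the process stops, after finitely many steps, when $U_n=\{\bullet\}$ and $P_n=0$.

The \emph{explored} map $\e_n$ is the finite map with a simple hole into which $U_n$ must be glued to recover $U_0$. In distances and inclusions, $\e_n$ stands for the region that it covers, namely the union of the closed faces of $U_0$ which are not inner faces of $U_n$. Let $\F_n=\sigma(\e_0,\dots,\e_n)$. The choice made by the algorithm at time $n$ may depend on $\e_0,\dots,\e_n$ and on randomness independent of the map. All our bounds are uniform in the algorithm, so we condition on this randomness and take the algorithm to be deterministic.

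We use the following standard facts. For the first two see~\cite{Bud,Cur}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{Spatial Markov property.} Let $\tau$ be a finite stopping time. Given $\F_\tau$, and if $P_\tau\ge1$, the map $U_\tau$ has law $\P_\infty^{(P_\tau)}$ in the infinite case and $\P_\bullet^{(P_\tau)}$ in the pointed case.

\item\label{P2} \emph{Transitions.} Let $h(j)=4^{-j}\binom{2j}{j}\asymp(j+1)^{-1/2}$. There is a law $\nu$ on $\Z$ such that, given $\F_n$, the half-perimeter moves from $i\ge1$ to $j\ge0$ with probability
\[
\pi(i,j)=\nu(j-i)\frac{h(j)}{h(i)}\quad\text{in the pointed case},\qquad
\frac ji\,\pi(i,j)\quad\text{in the infinite case}.
\]
Given $\F_n$ and $P_{n+1}\ge1$, the law of $\e_{n+1}$ is the same in both cases.

\item\label{P3} \emph{Negative jumps.} We have $\nu(-k)\asymp k^{-a}$ for $k\ge1$, see~\cite[Chapter~5]{Cur}.

\item\label{P4} \emph{Perimeter growth.} Under $\P$, the variable $n^{-2\beta}P_n$ converges in law to a limit with values in $(0,\infty)$. This is an instance of the invariance principle for walks conditioned to stay positive~\cite{CC}, see~\cite{BuC,BCM} and~\cite[Chapter~10]{Cur}.
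\end{enumerate}
Multiplying the transitions in~\ref{P2} shows that $\P_\infty^{(p)}$ has density $P_n/p$ with respect to $\P^{(p)}_\bullet$ on $\F_n$. Thus $(P_n)$ is a martingale under $\P_\bullet^{(p)}$, and for every bounded stopping time $\tau$,
\begin{equation}\label{eq:density}
\P^{(p)}_\infty(A)=\frac1p\,\E^{(p)}_\bullet\big[P_\tau\mathbf 1_A\big],\qquad A\in\F_\tau.
\end{equation}

We measure the progress of the exploration by
\[
D_n=\dgr(\rho,U_n)\qquad\text{and}\qquad\Delta_{m,n}=\dgr(\e_m,U_n),\quad m\le n,
\]
where the distances are taken in $U_0$, between sets of vertices. In particular $\Delta_{0,n}=\dgr(\partial U_0,U_n)$. Both quantities are non-decreasing in $n$, and $\Delta_{m,n}$ is non-increasing in $m$. A shortest path to $U_n$ ends at its first visit to $\partial U_n$, so it only uses revealed edges. Therefore $D_n$ and $\Delta_{m,n}$ are $\F_n$-measurable, and for each of them the past exploration determines a corner of $\partial U_n$ at which it is attained. Similarly, a shortest path from $\e_m$ to $U_n$ stays in $U_m$. So $\Delta_{m,n}$ is the quantity $\Delta_{0,n-m}$ for the exploration of $U_m$ carried out after time $m$.

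\subsection{Distances in a pointed map}

Our only metric input says that the marked vertex lies at distance of order $\sqrt p$ from the boundary. Its proof is postponed to Section~\ref{sec:trees}.

\begin{prop}[Distance to the marked vertex]\label{prop:dist}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $p\ge1$ and $s>0$, we have $\P^{(p)}_\bullet(\dgr(\rho,\bullet)>s)\le 2p/s^2$.
\item There is $\kappa\in(0,1)$ such that $\P^{(p)}_\bullet(\dgr(\partial U_0,\bullet)\ge\sqrt p)\ge\kappa$ for all large $p$.
\end{enumerate}
\end{prop}

\subsection{Leaving the boundary behind}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:scale}
There is $c\in(0,1)$ such that, for every $p\ge1/c$, every $N\ge p^{a-1}/c$ and every algorithm,
\[
\P_\infty^{(p)}\big(\Delta_{0,N}\ge\tfrac12\sqrt p\big)\ge c.
\]
\end{lem}

\begin{proof}
Let $p$ be large and run the same algorithm under $\P_\bullet^{(p)}$. Put $\delta=\kappa/32$ and
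\[
\tau=\inf\{n\ge0:P_n\le\delta p\},
\]
which is finite because the map is.

\emph{The exploration has moved away at time $\tau$.} Root $U_\tau$ at a vertex $x$ where $\Delta_{0,\tau}$ is attained, so that $\dgr(\partial U_0,\bullet)\le\Delta_{0,\tau}+\dgr(x,\bullet)$. By~\ref{P1} and Proposition~\ref{prop:dist}(i) applied in $U_\tau$, the last term exceeds $\frac12\sqrt p$ with probability at most $8\delta=\kappa/4$. Proposition~\ref{prop:dist}(ii) then gives
\begin{equation}\label{eq:far}
\P_\bullet^{(p)}\big(\Delta_{0,\tau}\ge\tfrac12\sqrt p\big)\ge3\kappa/4.
\end{equation}

\emph{The perimeter at time $\tau$ is not too small.} By~\ref{P2} and~\ref{P3},
\begin{equation}\label{eq:jump}
\pi(i,[0,t])=\sum_{0\le j\le t}\nu(j-i)\frac{h(j)}{h(i)}\asymp i^{1/2-a}\sqrt t\qquad\text{for }1\le t\le i/2.
\end{equation}
Let $\eta\in(0,\delta/2)$ and $p\ge1/\eta$. Taking $t=\eta p$ and $t=\delta p/2$, we get for all $i>\delta p$ that $\pi(i,[0,\eta p])\le C\sqrt\eta\;\pi(i,[0,\delta p])$, where $C$ depends only on $\q$. Hence
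\begin{equation}\label{eq:under}
\P_\bullet^{(p)}(P_\tau\le\eta p)=\sum_{n\ge0}\E_\bullet^{(p)}\big[\mathbf 1_{\{\tau>n\}}\pi(P_n,[0,\eta p])\big]
\le C\sqrt\eta\sum_{n\ge0}\P_\bullet^{(p)}(\tau=n+1)=C\sqrt\eta.
\end{equation}
We fix $\eta$ so that $C\sqrt\eta\le\kappa/4$.

\emph{The time $\tau$ is not too large.} The non-negative martingale $(P_n)$ ever exceeds $8p/\kappa$ with probability at most $\kappa/8$. While it lies in $(\delta p,8p/\kappa]$, each step takes it to $[0,\delta p]$ with probability at least $c'p^{1-a}$ by~\eqref{eq:jump}, where $c'>0$ depends only on $\q$. So if $N\ge p^{a-1}/c$ with $c$ small enough,
\begin{equation}\label{eq:time}
\P_\bullet^{(p)}(\tau>N)\le\kappa/8+(1-c'p^{1-a})^N\le\kappa/4.
\end{equation}

By~\eqref{eq:far}, \eqref{eq:under} and~\eqref{eq:time}, the event
\[
A=\big\{\tau\le N,\ P_\tau>\eta p,\ \Delta_{0,\tau}\ge\tfrac12\sqrt p\big\}\in\F_{\tau\wedge N}
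\]
has probability at least $\kappa/4$ under $\P_\bullet^{(p)}$. Now~\eqref{eq:density} gives $\P_\infty^{(p)}(A)\ge\eta\kappa/4$, and $\Delta_{0,N}\ge\frac12\sqrt p$ on $A$. The claim follows after decreasing $c$.
\end{proof}

We return to $\Map_\infty$ and repeat the attempt at several scales.

\begin{prop}[Swallowing the explored region]\label{prop:swallow}
For every $\varepsilon>0$ there is an integer $K\ge1$ such that, for every algorithm and every $m\ge1$,
\[
\P\big(\Delta_{m,Km}>m^\beta\big)\ge1-\varepsilon.
\]
\end{prop}

\begin{proof}
Let $L\ge2$ be an integer and $m_i=L^im$. For $i\ge1$, consider the $\F_{m_i}$-measurable events
\[
B_i=\big\{\Delta_{m,m_i}\le m^\beta\big\},\qquad
G_i=\big\{P_{m_i}\ge 5m^{2\beta}/c\ \text{ and }\ P_{m_i}^{a-1}/c\le m_{i+1}-m_i\big\}.
\]
The event $G_i$ holds as soon as $m_i^{-2\beta}P_{m_i}$ lies between $5L^{-2\beta}/c$ and $(c(L-1))^{2\beta}$. By~\ref{P4} we can thus fix $L$ so that $\P(G_i)\ge1-\varepsilon/2$ for all $i,m\ge1$.

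On $G_i$, Lemma~\ref{lem:scale} applies to the exploration of $U_{m_i}$, by~\ref{P1}. So with conditional probability at least $c$ given $\F_{m_i}$,
\[
\Delta_{m,m_{i+1}}\ge\Delta_{m_i,m_{i+1}}\ge\tfrac12\sqrt{P_{m_i}}>m^\beta.
\]
Since $B_{i+1}\subset B_i$, we obtain
\[
\P(B_{i+1})\le\P(B_i)-c\,\P(B_i\cap G_i)\le(1-c)\P(B_i)+c\varepsilon/2.
\]
Therefore $\P(B_{i+1})\le(1-c)^i+\varepsilon/2$. Take $K=L^{i+1}$, where $(1-c)^i\le\varepsilon/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $K$ be given by Proposition~\ref{prop:swallow} with $\varepsilon/4$ in place of $\varepsilon$, and let $n\ge K^2$. We show that each inclusion fails with probability at most $\varepsilon/2$.

\paragraph{Inner inclusion via swallowing.}
Let $m=\lfloor n/K^2\rfloor$. With probability at least $1-\varepsilon/2$,
\[
\Delta_{m,Km}>m^\beta\qquad\text{and}\qquad\Delta_{Km,K^2m}>0.
\]
By the first inequality, no vertex of $U_{Km}$ is within distance $m^\beta$ of $\rho$, so every face of $\Ball(\Map_\infty,m^\beta)$ belongs to $\e_{Km}$. By the second, none of these faces touches $U_n\subset U_{K^2m}$. The map $U_n$, with its inner faces, is then a connected unbounded set which avoids the ball, so it avoids the hull as well. Hence $\hBall(\Map_\infty,m^\beta)\subset\e_n^\A$, and we may take $c_\varepsilon=(2K^2)^{-\beta}$.

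\paragraph{Outer inclusion via a change of algorithm.}
In a pointed map we have $D_k\le\dgr(\rho,\bullet)$ for all $k$. So for any algorithm and any $s,\lambda>0$, we get from~\eqref{eq:density} and Proposition~\ref{prop:dist}(i) that
\[
\P(D_k>s,\ P_k\le\lambda)\le\lambda\,\P_\bullet^{(1)}(\dgr(\rho,\bullet)>s)\le2\lambda/s^2.
\]
Taking for $\lambda$ a large multiple of $k^{2\beta}$ and using~\ref{P4}, we find $C\ge1$ such that
\begin{equation}\label{eq:closest}
\P(D_k\ge Ck^\beta)\le\varepsilon/4\qquad\text{for every algorithm and every }k\ge1.
\end{equation}

Now follow $\A$ for $n$ steps, and at each time $k\ge n$ peel an edge incident to a vertex of $\partial U_k$ at distance $D_k$ from $\rho$. (This last rule is the usual peeling by layers, see~\cite{Ang,CM21}.) This defines a new algorithm, for which $\e_n=\e_n^\A$. Put $r=C(Kn)^\beta$. By Proposition~\ref{prop:swallow} and~\eqref{eq:closest}, with probability at least $1-\varepsilon/2$,
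\[
\Delta_{n,Kn}>0\qquad\text{and}\qquad D_{Kn}<r.
\]

On this event, consider an infinite simple path which starts at a vertex of $\e_n$. It starts outside $U_{Kn}$, and it must enter $U_{Kn}$ since only finitely many vertices lie outside. The edge through which it first enters has been peeled, because the edges of a discarded component have no endpoint in $U_{Kn}$. It was not peeled during the first $n$ steps, since its endpoint in $U_{Kn}$ would then belong to $\e_n$. So it was peeled at some time $k\in[n,Kn)$, and one of its endpoints is at distance $D_k\le D_{Kn}<r$ from $\rho$. Thus every such path comes at distance less than $r$ from $\rho$.

On the other hand, the edges of the faces outside $\hBall(\Map_\infty,r)$ form an infinite connected graph, all of whose vertices are at distance at least $r$ from $\rho$. Each of these vertices is the start of an infinite simple path in that graph, so none of them belongs to $\e_n$. Hence $\e_n^\A\subset\hBall(\Map_\infty,r)$, and we may take $C_\varepsilon=CK^\beta$. \qed

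\section{Labelled trees and proof of the distance estimates}\label{sec:trees}

It remains to prove Proposition~\ref{prop:dist}. Estimates of this order are not new. For $a<\frac52$ they can be extracted from the scaling limit in~\cite{LGM}, and Leh\'ericy~\cite{Leh} obtains sharp tail asymptotics in the finite variance case. The bounds we need have a direct proof, which covers all values of $a$ at once.

\subsection{Mobiles and a branching random walk}

Here a \emph{path} is a finite sequence of integers with increments $\pm1$, and a \emph{bridge} is a path from $0$ to $0$. For a function $f$ on $\Z$ and a path $\omega$, set
\[
f[\omega]=\prod_{i\,:\,\omega_{i+1}=\omega_i-1}f(\omega_i),
\]
and let $\langle f\rangle_n^{k,l}$ be the average of $f[\omega]$ over the paths of length $n$ from $k$ to $l$.

We recall the bijection of Bouttier, Di Francesco \& Guitter~\cite{BDG}, see also~\cite[Section~2]{BG} and~\cite{BM}. A \emph{mobile} is a rooted plane tree whose generations are alternately white and black. The white vertices, which include the root, carry integer labels. The labels around a black vertex of degree $j$ are the starting heights of the down-steps of a closed path of length $2j$, and such a vertex has weight $q_j$. The total weight of the mobiles with a given root label is $Z$.

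A pointed map with perimeter $2p$ is encoded, in a weight-preserving way, by a bridge $b$ of length $2p$ and by one mobile for each down-step of $b$, whose root label is the starting height of that step. The bridge lists the values of $\dgr(\cdot,\bullet)-\dgr(\rho,\bullet)$ along the boundary, and the smallest label in the $p$ mobiles is $1-\dgr(\rho,\bullet)$.

Let $Zv(k)$ be the total weight of the mobiles with root label $k$ whose labels are all positive. The function $v:\Z\to[0,1]$ is non-decreasing and vanishes for $k\le0$. Under $\P_\bullet^{(p)}$ the bridge $b$ is uniform and the mobiles are independent given $b$, so
\begin{equation}\label{eq:bridge}
\P_\bullet^{(p)}\big(\dgr(\rho,\bullet)\le k\mid b\big)=v[k+b],\qquad k\ge0.
\end{equation}
Splitting a mobile at the first child of its root gives, for $k\ge1$,
\[
Zv(k)=1+\sum_{j\ge1}q_jZ^j\sum_\omega v[\omega],
\]
where $\omega$ ranges over the paths of length $2j$ from $k$ to $k$ which begin with a down-step. A closed path crosses each level equally often in both directions. So if we delete the first step of $\omega$ and reverse time, we get a path from $k$ to $k-1$ with the same value of $v[\cdot]$. This gives the classical equation $v=Tv$, where $Tf(k)=0$ for $k\le0$ and
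\[
Tf(k)=\mu(0)+\sum_{j\ge1}\mu(j)\,\langle f\rangle_{2j-1}^{k,k-1},\qquad k\ge1.
\]

The operator $T$ belongs to the following branching random walk. The genealogy is a Galton--Watson tree with offspring law $\mu$. A particle at $x$ with $j\ge1$ children places them, in uniform random order, at the starting heights of the $j$ down-steps of an independent uniform path of length $2j-1$ from $x$ to $x-1$. Writing $X_u$ for the position of the particle $u$, and starting from one particle at $k$, we have for $f:\Z\to[0,1]$
\[
T^nf(k)=\E\Big[\prod_{|u|<n}\mathbf 1_{\{X_u>0\}}\prod_{|u|=n}f(X_u)\Big].
\]
The tree is critical and $\mu(0)>0$, so it is almost surely finite. Hence $T^nf(k)$ tends to the probability that all positions are positive, whatever $f$ is. Taking $f=v$ shows that \emph{this probability is $v(k)$}. Since $T$ is monotone, it also follows that
\begin{equation}\label{eq:compare}
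f\le Tf\quad\Longrightarrow\quad f\le v.
\end{equation}

\subsection{Upper bound by comparison with quadrangulations}

Let $w(k)=0$ for $k<0$ and
\[
w(k)=\frac{k(k+3)}{(k+1)(k+2)}=1-\frac2{(k+1)(k+2)},\qquad k\ge0.
\]
This is the function $v$ of critical quadrangulations, found in~\cite{BDG03}. Exact sums over paths with such weights appear in~\cite{BG09}, but the following inequality is enough for us.

\begin{lem}\label{lem:paths}
If $k,l\ge0$ and there is a path of length $n$ from $k$ to $l$, then
\[
\langle w\rangle_n^{k,l}\ge g_n(k,l):=\frac{(k+2)(l+2)-n-1}{(k+1)(l+3)}.
\]
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $1$. For $n\ge1$, conditioning on the first step gives
\[
\langle w\rangle_n^{k,l}=\frac{n+l-k}{2n}\,\langle w\rangle_{n-1}^{k+1,l}+\frac{n-l+k}{2n}\,w(k)\,\langle w\rangle_{n-1}^{k-1,l},
\]
where terms with a zero coefficient are omitted. On the other hand, clearing denominators shows that
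\[
g_n(k,l)=\frac{n+l-k}{2n}\,g_{n-1}(k+1,l)+\frac{n-l+k}{2n}\cdot\frac{(k+3)\big((k+1)(l+2)-n\big)}{(k+1)(k+2)(l+3)}.
\]
If $k\ge1$, the last fraction equals $w(k)\,g_{n-1}(k-1,l)$, and the claim follows. If $k=0$, the last term of the first display vanishes. That of the second display has the sign of $(n-l)(l+2-n)$, which is non-positive because $n-l\in\{0,2,4,\dots\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dist}(i)]
Since $\mu$ has mean one, Lemma~\ref{lem:paths} gives for $k\ge1$
\[
Tw(k)\ge\sum_{j\ge0}\mu(j)\Big(1-\frac{2j}{(k+1)(k+2)}\Big)=w(k).
\]
So $v\ge w$ by~\eqref{eq:compare}. By~\eqref{eq:bridge} and Lemma~\ref{lem:paths} again, for all $k\ge0$,
\[
\P_\bullet^{(p)}\big(\dgr(\rho,\bullet)\le k\big)=\langle v\rangle_{2p}^{k,k}\ge g_{2p}(k,k)=1-\frac{2p}{(k+1)(k+3)}.
\]
It remains to take $k=\lfloor s\rfloor$.
\end{proof}

\subsection{Lower bound via a single line of descent}

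\begin{proof}[Proof of Proposition~\ref{prop:dist}(ii)]
Choose $M$ so that $\max b-\min b\le M\sqrt p$ with probability at least $\frac12$ for every $p$, and put $r=\lceil(M+1)\sqrt p\rceil$. We have $\dgr(\partial U_0,\bullet)=\dgr(\rho,\bullet)+\min b$. Apply~\eqref{eq:bridge} with $k=\lfloor\sqrt p\rfloor-\min b$. As $v$ is non-decreasing and $b$ has $p$ down-steps, we get
\[
\P_\bullet^{(p)}\big(\dgr(\partial U_0,\bullet)\ge\sqrt p\big)\ge\tfrac12\big(1-v(r)^p\big).
\]
Here $1-v(r)^p$ is the probability that, among $p$ independent branching random walks started from $0$, some particle $u$ has $X_u\le-r$. We bound it from below.

For a particle $u$, let $\sigma(u)$ be the sum of $j-1$ over its strict ancestors, where $j$ is the number of children of the ancestor. Given the forest, $X_u$ is a sum of independent displacements, one for each strict ancestor. The displacement from a parent with $j$ children is the starting height of a uniform down-step in a uniform path of length $2j-1$ from $0$ to $-1$. Deleting that step, we see that it is also the value of a uniform bridge of length $2j-2$ at an independent uniform time in $\{0,\dots,2j-2\}$. It is therefore symmetric, with variance $(j-1)/3$ and fourth moment $O((j-1)^2)$. So given the forest, $X_u$ is symmetric, with variance $\sigma(u)/3$ and fourth moment $O(\sigma(u)^2)$. By the Paley--Zygmund inequality there is an absolute constant $c_0>0$ such that
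\[
\P\big(X_u\le-\sqrt{\sigma(u)/6}\ \big|\ \text{the forest}\big)\ge c_0.
\]

It thus suffices to show that, with probability bounded below, the forest contains a particle with $\sigma(u)\ge6r^2$. List the particles $u_0,u_1,\dots$ in depth-first order and let $S$ be the {\L}ukasiewicz path of the forest. This is a random walk from $0$ with step law $\mu(\cdot+1)$, stopped when it hits $-p$. The difference $S_i-\min_{[0,i]}S$ counts the younger siblings of $u_i$ and of its ancestors within their tree, so $S_i\le\sigma(u_i)$. We therefore need $S$ to exceed $6r^2$ before it hits $-p$. Note that $6r^2\le M'p$ with $M'=6(M+2)^2$.

By the classical invariance principle, the unstopped walk $(p^{-1}S_{\lfloor p^{a-1/2}t\rfloor})_{t\ge0}$ converges in law to a Brownian motion if $a=\frac52$, and to a centred $(a-\frac12)$-stable process without negative jumps if $a<\frac52$. In both cases the limit exceeds $M'+1$ before it reaches $-\frac12$ with positive probability. This completes the proof.
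\end{proof}

\end{document}
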